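\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathrm{d}}
\newcommand*\diff{\mathop{}\!\D}
\newcommand{\eps}{\varepsilon}
\newcommand{\sR}{\mathbb{R}}
\newcommand{\sZ}{\mathbb{Z}}
\newcommand{\fP}{\mathcal{P}}
\newcommand{\fM}{\mathcal{M}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}

\title{Sharp asymptotics, uniqueness, and onset of step bunching in epitaxial growth with elasticity effects: continuum model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
We consider the periodic continuum model for steps with Lennard--Jones $(m,n)$ interaction. Luo, Xiang, and Yip \cite{LXY22} estimated its minimum energy up to a bounded error when $m=0$. For the whole range $-1<m<1<n$, we expand the minimum energy with sharp constants and a vanishing error, identify the limiting shape of the step bunch, and prove that the minimizer is unique up to translation when the step height is small. For the original model of Xiang and E, the step density converges to a semicircle and all constants are explicit. We then show that uniqueness does not extend to all step heights: on steep surfaces, a flat and a bunched minimizer coexist at the onset of bunching. For $m=0$ we determine exactly when this happens.
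\end{abstract}

\section{Introduction}

A strained film grown on a vicinal substrate can lower its elastic energy by gathering its atomic steps into bunches. In the discrete model of Tersoff et al. \cite{Tersoff}, the cause is a logarithmic attraction between steps, which competes with an inverse square repulsion. Luo, Xiang, and Yip proved scaling laws for the minimizers of this model in \cite{LXY16}, and for general Lennard--Jones $(m,n)$ interactions in \cite{LXY21}.

The corresponding continuum model is due to Xiang and E \cite{Xiang,XiangE}. Its Lennard--Jones version, derived in \cite{LXY22}, is
\begin{equation}\label{eq:pde}
h_t=\left[-\mathrm{P.V.}\int_{\sR}\frac{(x-y)h_x(y)}{|x-y|^{m+2}}\diff y-\eps^{1-m}\left(h_x^{m-1}+\gamma h_x^{n-1}\right)h_{xx}\right]_{xx}.
\end{equation}
Here $h$ is the increasing height of the surface, $\eps$ is proportional to the step height, and $\gamma>0$. The original model is the case $(m,n)=(0,2)$. See \cite{DFL} for its weak solutions, \cite{GLL} for the passage from discrete to continuum dynamics, and \cite{FLX} for a $2+1$ dimensional model.

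The work closest to ours is \cite{LXY22}. It shows that the periodic energy of \eqref{eq:pde} has minimizers and that their step density is symmetric and unimodal. It also proves regularity for $m\le0$ and a logarithmic energy scaling law for $m=0$. It does not treat the energy for $m\neq0$, the width and shape of the bunch, uniqueness, or the value of $\eps$ at which bunching begins.

Similar energies occur in aggregation--diffusion equations. On the whole space and with a single power as local energy, ground states exist and are unique \cite{CHMV,DYY}, and a spectral gap for their Wasserstein Hessian is obtained in \cite{Deng}. Our limit problem is of this type. We rely on the idea, developed in \cite{CCH,CHMV}, of comparing one-dimensional states through Jensen's inequality for the transport map. These results do not cover the periodic energy, whose kernel is not homogeneous and whose minimizers have full support when $m\le0$. On the torus, criteria for continuous and discontinuous phase transitions are given in \cite{CGPS,CG}. When the local energy is the entropy alone, Mun and Rosenzweig \cite{MR} find exact thresholds from the Lebedev--Milin inequality.

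In this paper we answer the above questions on energy, shape, and uniqueness for small $\eps$ and all $-1<m<1<n$. We disprove uniqueness for general $\eps$, and for $m=0$ we find the exact slope at which the onset of bunching changes from continuous to discontinuous.

\section{Main results}

Throughout, $-1<m<1<n$ and $A,\gamma>0$ are fixed, and $\Omega=[-\frac12,\frac12]$ is the period. Set
\[
W(x)=\begin{cases}-\frac1m|x|^{-m},&m\ne0,\\ \log|x|,&m=0,\end{cases}
\qquad
\phi_s(\xi)=\begin{cases}\frac{1}{s(s+1)}\xi^{s+1},&s\neq0,\\ \xi\log\xi,&s=0.\end{cases}
\]
Let $K_m$ be the even $1$-periodic kernel with $K_m(\frac12)=0$ and $K_m'(z)=-\sum_{k\in\sZ}\frac{z+k}{|z+k|^{m+2}}$, where the sum is taken symmetrically. It decreases on $(0,\frac12)$, and $K_0(z)=-\log|\sin\pi z|$. Its Fourier coefficients are
\begin{equation}\label{eq:fourier}
\hat K_m(k)=b_m|k|^{m-1}\quad(k\ne0),\qquad b_m=2(2\pi)^{m-1}\int_0^\infty\frac{\sin t}{t^{m+1}}\diff t>0,\qquad b_0=\frac12 .
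\end{equation}
Let $X$ be the set of $h\in H^1_{\mathrm{loc}}(\sR)$ such that $h-Ax$ is $1$-periodic with mean zero and the step density $\rho=h_x$ is non-negative. We use the energy of \cite{LXY22} in its kernel-based form,
\begin{equation}\label{eq:E}
E[h]=-\frac12\int_\Omega\int_\Omega K_m(x-y)\rho(x)\rho(y)\diff x\diff y+\eps^{1-m}\int_\Omega\big(\phi_m(\rho)+\gamma\phi_n(\rho)\big)\diff x .
\end{equation}
By \cite[Theorems 2 and 3]{LXY22}, $E$ attains its minimum on $X$ for each $\eps>0$, and the density of any minimizer is, after a translation, even and non-increasing on $[0,\frac12]$. We call such a minimizer \emph{centered}, and we call $h=Ax$ the \emph{flat} surface. The relevant parameters are
\[
\kappa=\gamma A^{n-m},\qquad \beta=(\eps/A)^{1-m},\qquad \ell=(\kappa\beta)^{\frac1{n-m}}=\big(\gamma A^{n-1}\eps^{1-m}\big)^{\frac1{n-m}}.
\]

\textbf{(i) Minimum energy and shape of the step bunch.}
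Let $\fP$ be the set of bounded, compactly supported probability densities on $\sR$. Let $\fP^*\subset\fP$ consist of those that are continuous, even, and non-increasing on $[0,\infty)$. Define
\[
F[v]=\frac12\int_\sR\int_\sR W(x-y)v(x)v(y)\diff x\diff y+\int_\sR\phi_n(v)\diff x .
\]
Exactly one $U\in\fP^*$ minimizes $F$ over $\fP$. This is essentially known \cite{CHMV,DYY}, and it also follows from Propositions \ref{prop:compact}--\ref{prop:limit} below. We write $[-a,a]$ for the support of $U$.

\begin{thm}[minimum energy expansion]\label{thm:energy}
Let $\eps\to0$. If $m\ne0$, then
\[
\frac{\min_XE}{A^2}=F[U]\,\ell^{-m}+\frac{(2^m-2)\zeta(m)}{m}-(m+1)\zeta(m+2)\,\ell^2\!\int x^2U+\frac{\ell^n}{\kappa}\int\phi_m(U)+o(\ell^2+\ell^n),
\]
where $F[U]$ has the sign of $-m$. If $m=0$, then
\[
\frac{\min_XE}{A^2}=\frac12\log(\pi\ell)+F[U]-\frac{\pi^2}{6}\ell^2\!\int x^2U+\frac{\ell^n}{\kappa}\Big(\log\frac A\ell+\int U\log U\Big)+o(\ell^2+\ell^n).
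\]
If $(m,n)=(0,2)$, then $U(x)=\sqrt{(2-\pi^2x^2)_+}$ and
\begin{equation}\label{eq:physical}
\min_XE=\frac{A^2}{4}\log\frac{\gamma A\eps}{2}+\frac{A^2}{8}+\frac{A\eps}{2}\Big(\log\frac{A}{2\gamma\eps}+1-\frac{\gamma A^2}{6}\Big)+o(\eps).
\end{equation}
\end{thm}

\begin{rmk}
For $m=0$ the leading term is $-\frac{A^2}{2n}|\log\eps|$. Theorem 5 of \cite{LXY22} states $-\frac{A^2}{n}|\log\eps|+O(1)$. That constant has to be halved: the factor $\frac12$ in \eqref{eq:E} is omitted there when the trial profile is evaluated.
\end{rmk}

\begin{thm}[bunching profile: regularity and limit shape]\label{thm:profile}
For every $\eps>0$, the density $\rho$ of a minimizer is continuous, and it is smooth where it is positive. If $m\le0$, it is positive everywhere. As $\eps\to0$, centered minimizers satisfy
\[
\sup_{x\in\Omega}\Big|\frac\ell A\,\rho(x)-U\Big(\frac x\ell\Big)\Big|\to0 .
\]
If $m>0$, the support of $\rho$ in $\Omega$ is $[-r_\eps,r_\eps]$ with $r_\eps/\ell\to a$. If $m\le0$ and $b>a$, then $\rho=o(\ell^{m+2})$ uniformly for $b\ell\le|x|\le\frac12$.
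\end{thm}

\textbf{(ii) Uniqueness of the step bunch.}

\begin{thm}[bunching profile: uniqueness]\label{thm:unique}
There is $\eps_0=\eps_0(m,n,A,\gamma)>0$ such that $E$ has exactly one centered minimizer for $\eps<\eps_0$. Thus the minimizing density is unique up to translation.
\end{thm}

\textbf{(iii) Onset of step bunching.}
It is natural to ask whether Theorem \ref{thm:unique} holds for all $\eps$. In general it does not. The second variation of $E$ at the flat surface is non-negative exactly when
\[
\eps\ge\eps_\sharp:=A\Big(\frac{b_m}{1+\kappa}\Big)^{\frac1{1-m}} .
\]

\begin{thm}[onset of bunching: coexistence]\label{thm:coexist}
There is $\eps_c\in[\eps_\sharp,\infty)$ such that the flat surface is the only minimizer for $\eps>\eps_c$ and is not a minimizer for $\eps<\eps_c$. If $\eps_c>\eps_\sharp$, then at $\eps=\eps_c$ there are both a flat and a non-flat minimizer. This is the case whenever
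\begin{equation}\label{eq:landau}
(1-2^{m-1})(1+\kappa)\big[(m-1)(m-2)+\kappa(n-1)(n-2)\big]<\big[m-1+\kappa(n-1)\big]^2 ,
\end{equation}
and in particular, for any $(m,n)$, whenever $\kappa$ is large enough.
\end{thm}

For $m=0$ this sufficient condition is also necessary.

\begin{thm}[onset of bunching: exact criterion]\label{thm:threshold}
Let $m=0$. Then
\[
\eps_c=\eps_\sharp=\frac{A}{2(1+\gamma A^n)}\qquad\text{if and only if}\qquad\gamma A^n\le\frac{n+1}{n-1}.
\]
In this case the minimizing densities tend uniformly to $A$ as $\eps\uparrow\eps_c$. Moreover, for $\eps\ge\eps_c$ the only smooth, positive, $1$-periodic solution with mean $A$ of
\begin{equation}\label{eq:steady}
\eps\big(\rho^{-1}+\gamma\rho^{n-1}\big)\rho_x=(K_0*\rho)_x
\end{equation}
is $\rho\equiv A$.
\end{thm}

For the original model, bunching therefore sets in continuously if $\gamma A^2\le3$ and by a jump if $\gamma A^2>3$.

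\begin{rmk}
Equivalently, for $\kappa>0$ the inequality
\[
\int_\Omega\varrho\log\varrho+\frac{\kappa}{n(n+1)}\int_\Omega(\varrho^{n+1}-1)\ge(1+\kappa)\sum_{k\ge1}\frac{|\hat\varrho(k)|^2}{k}
\]
holds for all probability densities $\varrho\in L^{n+1}(\Omega)$ if and only if $\kappa\le\frac{n+1}{n-1}$. The case $\kappa=0$ is the dual form of the Lebedev--Milin inequality.
\end{rmk}

At one particular slope we can prove uniqueness with no condition on $\eps$.

\begin{thm}[uniqueness for all step heights]\label{thm:all}
If $m=0$ and $\gamma A^n=\frac1{n-1}$, then $E$ has exactly one centered minimizer for every $\eps>0$.
\end{thm}

For other parameters we do not know whether two different non-flat centered minimizers can exist for some $\eps\in[\eps_0,\eps_c]$. We also do not know whether \eqref{eq:landau} is necessary for coexistence when $m\neq0$.

Section 3 rescales the energy and derives the Euler--Lagrange equation. Theorems \ref{thm:energy} and \ref{thm:profile} are proved in section 4, Theorem \ref{thm:unique} in section 5, and Theorems \ref{thm:coexist}--\ref{thm:all} in section 6. The appendix contains an inequality needed for Theorem \ref{thm:threshold}. The letters $c,C$ denote positive constants independent of $\ell$.

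\section{Rescaled energy and Euler--Lagrange equation}

Write $\rho(x)=\frac A\ell u(\frac x\ell)$. Then $u$ is a probability density on the period $\Omega_\ell=[-\frac1{2\ell},\frac1{2\ell}]$.

\begin{prop}[rescaled energy]\label{prop:rescale}
For $0<|z|<1$ we have $-K_m(z)=W(z)+c_m-R(z)$, where $c_m=\frac2m(2^m-2)\zeta(m)$ for $m\ne0$, $c_0=\log\pi$, and $R$ is even and smooth on $(-1,1)$ with
\[
R(z)=(m+1)\zeta(m+2)z^2+O(z^4).
\]
Let $W_\ell(x)=W(x)-\ell^mR(\ell x)$ on $\Omega_\ell$, extended periodically, and let
\[
F_\ell[u]=\frac12\int_{\Omega_\ell}\int_{\Omega_\ell}W_\ell(x-y)u(x)u(y)\diff x\diff y+\int_{\Omega_\ell}\big(\phi_n(u)+\beta\phi_m(u)\big)\diff x .
\]
Then
\begin{equation}\label{eq:rescale}
\frac{E[h]}{A^2}=\begin{cases}\ell^{-m}F_\ell[u]+\frac12c_m,&m\ne0,\\[2pt] F_\ell[u]+\frac12\log(\pi\ell)+\beta\log(A/\ell),&m=0.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
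For $m=0$ take $R(z)=-\log\frac{\sin\pi z}{\pi z}$. For $m\ne0$ and $0<z<1$, differentiation shows that $mK_m(z)=\zeta(m,z)+\zeta(m,1-z)-2\zeta(m,\frac12)$, where $\zeta(\cdot,\cdot)$ is the Hurwitz function. Since $\zeta(m,z)=z^{-m}+\zeta(m,1+z)$ and $\zeta(m,\frac12)=(2^m-1)\zeta(m)$, the decomposition holds with $mR(z)=\zeta(m,1+z)+\zeta(m,1-z)-2\zeta(m)$. A change of variables gives \eqref{eq:rescale}.
\end{proof}

The kernel $W_\ell$ is even and increasing on $(0,\frac1{2\ell}]$, where $0\le W_\ell'(x)\le Cx^{-m-1}$. As $\ell\to0$, the difference $W_\ell-W$ tends to zero in $C^1$ on bounded sets. If $m\le0$ and $\ell$ is small, then
\begin{equation}\label{eq:Wsize}
\sup_{1\le|x|\le1/(2\ell)}|W_\ell(x)|\le C\ell^m|\log\ell|,\qquad\norm{W_\ell}_{L^1(\Omega_\ell)}\le C\ell^{m-1}|\log\ell| .
\end{equation}

Put $\psi=\phi_n'+\beta\phi_m'$, so that $\psi'(\xi)=\xi^{n-1}+\beta\xi^{m-1}$. The function $\psi$ maps $(0,\infty)$ onto $\sR$ if $m\le0$ and onto $(0,\infty)$ if $m>0$. Let $f=\psi^{-1}$, extended by zero to $(-\infty,0]$ if $m>0$. Since $\psi'(\xi)\ge\xi^{n-1}$,
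\begin{equation}\label{eq:holder}
|f(s)^n-f(t)^n|\le n|s-t|\qquad(s,t\in\sR).
\end{equation}

\begin{prop}[Euler--Lagrange equation]\label{prop:EL}
Let $u$ be a centered minimizer of $F_\ell$. For some $\lambda\in\sR$,
\begin{equation}\label{eq:EL}
u=f(w),\qquad w:=\lambda-W_\ell*u .
\end{equation}
The function $u$ is continuous, smooth on $\{u>0\}$, and positive if $m\le0$. The function $w$ is even and absolutely continuous, and for a.e. $x\in(0,\frac1{2\ell})$,
\begin{equation}\label{eq:layer}
-w'(x)=\int_0^{1/(2\ell)}\big[W_\ell(x+r)-W_\ell(x-r)\big]\,(-\D u(r)).
\end{equation}
The bracket is positive for $0<r<\frac1{2\ell}$.
\end{prop}

\begin{proof}
Bounded variations of mean zero supported in $\{1/k\le u\le k\}$ show that $\psi(u)+W_\ell*u$ equals a constant $\lambda$ a.e. on $\{u>0\}$. Moving a small mass from such a set into $\{u=0\}$ gives $\psi(0+)+W_\ell*u\ge\lambda$ a.e. on $\{u=0\}$. If $m\le0$, then $\psi(0+)=-\infty$, so this set is null. This proves \eqref{eq:EL}.

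By \eqref{eq:holder}, $u^n\le f(0)^n+n|w|$. Thus $u\in L^q$ implies $w\in L^q$ and $u\in L^{nq}$, and so $u\in L^q$ for all $q<\infty$. As $W_\ell\in L^p$ for some $p>1$, both $w$ and $u$ are continuous, and then $w$ is H\"older continuous. The kernel is smooth away from its singularity and has the symbol \eqref{eq:fourier}, so convolution with it gains $1-m$ derivatives locally in the H\"older--Zygmund scale. Since $f$ is smooth where it is positive, iteration shows that $u$ is smooth on $\{u>0\}$.

Finally, $u=u(\frac1{2\ell})+\int_0^{1/(2\ell)}\mathbf 1_{(-r,r)}\,(-\D u(r))$. Convolving and differentiating gives \eqref{eq:layer}. The bracket is positive because $x+r$ is farther from $\ell^{-1}\sZ$ than $x-r$.
\end{proof}

We will need bounds on $f$ at negative arguments. For fixed $t_0>0$, as $\ell\to0$,
\begin{equation}\label{eq:tail}
\sup_{t\le-t_0}\Big(f(t)+f'(t)+\beta|\phi_m(f(t))|\Big)=o(\ell^{m+3}).
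\end{equation}
For $m>0$ the left side is zero. Otherwise $\xi=f(t)$ satisfies $\beta\phi_m'(\xi)\le-t_0$, and $f'(t)\le\xi^{1-m}/\beta$. If $m=0$, this gives $\xi\le e^{-t_0/\beta}$, which suffices. If $m<0$, it gives $\xi\le C\beta^{1/|m|}$, and all three terms are at most $C\beta^{1/|m|}=C\ell^{1+n/|m|}$. This suffices because $n/|m|>1/|m|\ge2-|m|$.

\section{Limit shape and minimum energy expansion}

\begin{prop}[compactness]\label{prop:compact}
Let $\ell\to0$ along a sequence, and let $u$ be centered minimizers of $F_\ell$ with potentials $w$. Along a subsequence, the following hold for some $U\in\fP^*$ with support $[-a,a]$ and some $\lambda_*\in\sR$.
\begin{enumerate}
\item[(1)] $\sup_{\Omega_\ell}|u-U|\to0$, and $w\to w_*:=\lambda_*-W*U$ locally uniformly.
\item[(2)] $U=(nw_*)_+^{1/n}$, and $w_*$ is strictly decreasing on $[0,\infty)$ with $w_*(a)=0$.
\item[(3)] With $L:=a+1$, we have $-w'\ge c$ a.e. on $[\frac a2,L]$ and $w\le-c$ on $\Omega_\ell\setminus[-L,L]$ for small $\ell$. Here $c$ depends only on $U$.
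\end{enumerate}
\end{prop}

\begin{proof}
1. We first bound $u(0)=\max u$ from above. For $|t|\le1$, split the integral
\[
w(x)-w(x+t)=\int_{\Omega_\ell}\big[W_\ell(y+t)-W_\ell(y)\big]u(x-y)\diff y
\]
at $|y|=2$. The kernel is uniformly Lipschitz in the outer part, so
\begin{equation}\label{eq:modulus}
|w(x+t)-w(x)|\le C(1+u(0))\big(|t|+\norm{W(\cdot+t)-W}_{L^1(-2,2)}\big).
\end{equation}
Unimodality gives $u(x)\le1/(2|x|)$. Hence \eqref{eq:holder} yields $u(0)^n\le2^{-n}+C(1+u(0))$, and $u(0)\le C$.

2. Next we bound $u(0)$ from below. For $v\in\fP$ we have $F_\ell[v]\to F[v]$, so
\begin{equation}\label{eq:limsup}
\limsup F_\ell[u]\le\inf_{\fP}F<\tfrac12W(\infty).
\end{equation}
The last inequality is trivial for $m\le0$. For $m>0$ it holds because the uniform density on $[-r,r]$ has energy $-cr^{-m}+Cr^{-n}<0$ for large $r$. By Jensen's inequality, $\beta\int\phi_m(u)\ge\beta\phi_m(\ell)/\ell\to0$. For fixed $r$ we also have
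\[
W_\ell*u\ge W_\ell(r)-u(0)\int_{-r}^r\big(W_\ell(r)-W_\ell(y)\big)\diff y .
\]
If $u(0)\to0$ along a subsequence, then $\liminf F_\ell[u]\ge\frac12W(r)$ along it for every $r$, contrary to \eqref{eq:limsup}. So $u(0)\ge c$, and $w(0)=\psi(u(0))$ is bounded.

3. By \eqref{eq:modulus}, a subsequence of $w$ converges locally uniformly to some $w_*$. Since $f(t)\to(nt)_+^{1/n}$ locally uniformly, $u\to U:=(nw_*)_+^{1/n}$ locally uniformly. The bound $u\le1/(2|x|)$ makes the convergence uniform. We have $U(0)>0$ and $\int U\le1$, so we can choose $0<r_1<r_2$ with $2c_1:=U(r_1)-U(r_2)>0$. On any fixed bounded interval of $(0,\infty)$ we have $W_\ell'\ge\frac12W'$ for small $\ell$. Keeping only $r\in[r_1,r_2]$ in \eqref{eq:layer}, we get on such an interval
\begin{equation}\label{eq:slope}
-w'(x)\ge c_1\min\{x,r_1\}\,(x+r_2)^{-m-1}.
\end{equation}
The integrated form of this bound holds for $w_*$ on all of $(0,\infty)$, so $w_*$ is strictly decreasing there. Suppose that $w_*\ge0$ everywhere. Then $w_*(x)\ge w_*(x)-w_*(2x)\ge cx^{-m}$ for large $x$, so $U\ge cx^{-m/n}$ is not integrable. (A similar argument appears in \cite{CHMV}.) Hence $w_*$ has a zero $a>0$. This proves (2), and (3) follows from \eqref{eq:slope} and the monotonicity of $w$.

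4. Outside $[-L,L]$ we have $u=0$ if $m>0$, and $u=o(\ell^{m+3})$ if $m\le0$, by \eqref{eq:tail}. Thus $\int U=1$. By \eqref{eq:Wsize}, this part of $u$ contributes $O(\ell^{2m+2}|\log\ell|)=o(1)$ to $W_\ell*u$. Therefore $W_\ell*u\to W*U$ locally uniformly, and $\lambda$ converges. This proves (1).
\end{proof}

\begin{prop}[expansion of the rescaled energy]\label{prop:expansion}
The limit $U$ in Proposition \ref{prop:compact} minimizes $F$ over $\fP$, and along the subsequence
\begin{equation}\label{eq:expansion}
\min F_\ell=F[U]+\beta\int\phi_m(U)-(m+1)\zeta(m+2)\ell^{m+2}\int x^2U+o(\beta+\ell^{m+2}).
\end{equation}
\end{prop}

\begin{proof}
If $v\in\fP$ is even and supported in $[-L,L]$, the expansion of $R$ gives
\begin{equation}\label{eq:test}
F_\ell[v]=F[v]+\beta\int\phi_m(v)-(m+1)\zeta(m+2)\ell^{m+2}\int x^2v+O(\ell^{m+4}),
\end{equation}
uniformly in $v$. The choice $v=U$ gives the upper bound in \eqref{eq:expansion}.

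For the lower bound, let $\delta$ be the mass of $u$ outside $[-L,L]$ and put $v=u\mathbf 1_{[-L,L]}/(1-\delta)$. By \eqref{eq:tail}, both $\delta$ and the integral of $\beta|\phi_m(u)|$ outside $[-L,L]$ are $o(\ell^{m+2})$. The negative part of the kernel satisfies $(W_\ell)_-*u\le C$, so the interactions involving the outer mass contribute at least $-C\delta$. Division by $1-\delta$ changes each term of the energy by $O(\delta)$. Hence
\[
F_\ell[u]\ge F_\ell[v]-o(\ell^{m+2}).
\]
Since $v\to U$ uniformly, \eqref{eq:test} gives $\liminf F_\ell[u]\ge F[U]$. By \eqref{eq:limsup}, $U$ is a minimizer. In particular $F[v]\ge F[U]$, and \eqref{eq:test} now gives the lower bound in \eqref{eq:expansion}.
\end{proof}

Push $U$ forward by $x\mapsto x+t\chi(x)$ with $\chi$ smooth, and differentiate $F$ at $t=0$. Minimality gives
\begin{equation}\label{eq:inner}
\iint_{x<y}\frac{\chi(y)-\chi(x)}{(y-x)^{m+1}}U(x)U(y)\diff x\diff y=\int\frac{U^{n+1}}{n+1}\chi' .
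\end{equation}
By Fubini's theorem this is equivalent to the force balance
\begin{equation}\label{eq:balance}
\iint_{x<s<y}\frac{U(x)U(y)}{(y-x)^{m+1}}\diff x\diff y=\frac{U(s)^{n+1}}{n+1}\qquad\text{for a.e. }s.
\end{equation}

We next define a midpoint of two profiles $u_0,u_1\in\fP^*$ by averaging their terrace widths. For $|s|<\frac12$, let $Y_i(s)$ be the inverse of $x\mapsto\int_0^xu_i$, and let $g_i=Y_i'=1/u_i(Y_i)$. Define the mean $\fM$ by
\[
W(\fM(p,q))=\tfrac12\big(W(p)+W(q)\big),\qquad p,q>0 .
\]
This is the power mean of order $-m<1$. It is homogeneous of degree one, concave, and at most $\frac12(p+q)$. Put $g=\fM(g_0,g_1)$ and $Y(s)=\int_0^sg$, and define $\bar u\in\fP$ by $\bar u(Y)=1/g$ on the range of $Y$ and $\bar u=0$ elsewhere. For $r<s$ write $d=Y(s)-Y(r)$ and $d_i=Y_i(s)-Y_i(r)$. Then
\begin{equation}\label{eq:lagr}
F[\bar u]=\iint_{r<s}W(d)\diff r\diff s+\int\frac{g^{-n}}{n(n+1)}\diff s ,
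\end{equation}
and similarly for $u_0,u_1$. Jensen's inequality and the comparison of power means give
\begin{equation}\label{eq:mid}
d\le\fM(d_0,d_1),\qquad g^{-n}\le\tfrac12\big(g_0^{-n}+g_1^{-n}\big),
\end{equation}
and the second inequality is strict where $g_0\ne g_1$.

\begin{prop}[identification of the limit]\label{prop:limit}
Only one element of $\fP^*$ minimizes $F$ over $\fP$. For $(m,n)=(0,2)$ it is $S(x)=\sqrt{(2-\pi^2x^2)_+}$.
\end{prop}

\begin{proof}
If $u_0\ne u_1$, then \eqref{eq:lagr} and \eqref{eq:mid} give $F[\bar u]<\frac12(F[u_0]+F[u_1])$. This proves uniqueness.

Let $(m,n)=(0,2)$. We have $S\in\fP^*$ and, inside its support, $\mathrm{P.V.}\int\frac{S(y)}{x-y}\diff y=\pi^2x=-SS'$. Multiplying by $\chi S$ and integrating shows that $S$ satisfies \eqref{eq:inner}, hence \eqref{eq:balance}. Let $T$ be the increasing map that pushes $S$ forward to $U$. By Jensen's inequality for the logarithm and \eqref{eq:balance},
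\begin{align*}
0\ge F[U]-F[S]&=\iint_{x<y}\log\frac{T(y)-T(x)}{y-x}\,S(x)S(y)\diff x\diff y+\frac16\int S^3\big((T')^{-2}-1\big)\\
&\ge\frac13\int S^3\Big(\log T'+\frac{(T')^{-2}-1}{2}\Big).
\end{align*}
The integrals converge because $T'$ and $S^3(T')^{-2}$ are integrable. The last integrand is positive unless $T'=1$, so $U=S$.
\end{proof}

The optimality of the semicircle is equivalent to Voiculescu's inequality between free entropy and free Fisher information in one variable \cite{Voi}.

\begin{proof}[Proof of Theorems \ref{thm:energy} and \ref{thm:profile}]
The limit $U$ is unique, so Propositions \ref{prop:compact} and \ref{prop:expansion} hold as $\ell\to0$ for every choice of centered minimizers, without passing to subsequences. Theorem \ref{thm:profile} follows from Propositions \ref{prop:EL} and \ref{prop:compact} and from \eqref{eq:tail}. For $m>0$ we use here that $\{u>0\}=\{w>0\}$ and that $w_*$ changes sign at $a$.

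Substituting \eqref{eq:expansion} into \eqref{eq:rescale}, with $\beta\ell^{-m}=\ell^n/\kappa$, gives the two expansions in Theorem \ref{thm:energy}. We have $F[U]>0$ for $m<0$ because $W\ge0$, and $F[U]<0$ for $m>0$ by \eqref{eq:limsup}. Finally, \eqref{eq:physical} follows from $\ell^2=\gamma A\eps$ and the standard integrals
\begin{gather*}
\iint\log|x-y|\,S(x)S(y)=-\log(\sqrt2\,\pi)-\frac14,\qquad\int S^3=\frac32,\\
\int x^2S=\frac1{2\pi^2},\qquad\int S\log S=\frac{1-\log2}{2}.\qedhere
\end{gather*}
\end{proof}

\section{Uniqueness of the energy minimizer}

For $m>0$ the minimizers are supported in $[-L,L]$, and we use a quantitative form of \eqref{eq:mid}. For $m\le0$ they fill the period, and we linearize around $U$. The latter case needs the following proposition, whose proof uses a ground state substitution as in \cite{FLS}.

\begin{prop}[non-degeneracy]\label{prop:nondeg}
Let $m\le0$. Suppose that $\varphi$ is even, vanishes outside $(-a,a)$, and satisfies $|\varphi|\le U^{1-n}$ on $(-a,a)$ and $\int\varphi=0$. If $U^{n-1}\varphi+W*\varphi$ is constant on $(-a,a)$, then $\varphi=0$.
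\end{prop}

\begin{proof}
The function $w_*$ is locally H\"older continuous, hence so is $U$. It follows that $w_*\in C^1$: for $m<0$ the kernel $W'$ is locally integrable, and for $m=0$ the Hilbert transform of $U$ is continuous. On $(-a,a)$ we have
\begin{equation}\label{eq:Uprime}
U^{n-1}U'=w_*'=-(W*U)' .
\end{equation}
Since $-w_*'\ge c$ on $[\frac a2,a]$, we get $U^{1-n}\le C(a-|x|)^{\frac1n-1}$ on $(-a,a)$ and $U^{1-n}\le-CU'$ on $[\frac a2,a)$. In particular $U\in W^{1,p}(\sR)$ for $1<p<\frac n{n-1}$.

Let $\eta(x)=\int_{-a}^x\varphi$. It is odd and vanishes outside $(-a,a)$. On $[\frac a2,a)$ we have $|\eta(x)|\le\int_x^aU^{1-n}\le CU(x)$. So $\sigma=\eta/U$ is bounded on $(-a,a)$, and we set $\sigma=0$ elsewhere. The functions $\eta$ and $U\sigma^2$ belong to $W^{1,p}(\sR)$. Also $U^{n+1}(\sigma')^2=U^{n-1}(\varphi-\sigma U')^2\le CU^{1-n}$ is integrable.

For compactly supported $\eta_1,\eta_2\in W^{1,p}(\sR)$,
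\begin{align*}
B(\eta_1,\eta_2)&:=-\iint W(x-y)\eta_1'(x)\eta_2'(y)\diff x\diff y\\
&=(m+1)\iint_{x<y}\frac{(\eta_1(y)-\eta_1(x))(\eta_2(y)-\eta_2(x))}{(y-x)^{m+2}}\diff x\diff y .
\end{align*}
For smooth functions this is an integration by parts. It extends by density, since $W^{1,p}(\sR)$ embeds in $H^{(m+1)/2}(\sR)$ for $1<p\le2$. The equation for $\varphi$ and \eqref{eq:Uprime} give
\[
\int U^{n-1}(\eta')^2=B(\eta,\eta),\qquad\int U^{n-1}U'\,(U\sigma^2)'=B(U,U\sigma^2).
\]
Subtract these identities, using $\eta=U\sigma$. Then apply $(\sigma(y)-\sigma(x))^2\le(y-x)\int_x^y(\sigma')^2$ and \eqref{eq:balance}:
\[
\int U^{n+1}(\sigma')^2=(m+1)\iint_{x<y}\frac{(\sigma(y)-\sigma(x))^2}{(y-x)^{m+2}}U(x)U(y)\le\frac{m+1}{n+1}\int U^{n+1}(\sigma')^2 .
\]
Thus $\sigma$ is constant on $(-a,a)$. Being odd, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique} for $m\le0$]
1. Suppose that along a sequence $\ell\to0$ there are centered minimizers $u_0\ne u_1$, with potentials $w_0\neq w_1$. Put $w_t=(1-t)w_0+tw_1$ and
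\[
z=\frac{w_1-w_0}{\norm{w_1-w_0}_\infty},\qquad Q=\int_0^1f'(w_t)\diff t,\qquad\varphi=Qz\,\mathbf 1_{[-L,L]} .
\]
Since $Qz$ is a multiple of $u_1-u_0$, its integral is zero, and $z+W_\ell*(Qz)$ is a constant $\mu$. By \eqref{eq:tail}, $Q=o(\ell^{m+3})$ outside $[-L,L]$. With \eqref{eq:Wsize} this gives
\begin{equation}\label{eq:lin}
\int\varphi=o(\ell^{m+2}),\qquad z+W_\ell*\varphi=\mu+o(1)\quad\text{uniformly on }\Omega_\ell .
\end{equation}

2. Fix $1<p<q<\frac n{n-1}$. We claim that
\begin{equation}\label{eq:Q}
Q\to Q_*:=U^{1-n}\mathbf 1_{(-a,a)}\qquad\text{in }L^p(-L,L).
\end{equation}
Pointwise convergence holds for $|x|<a$ because $f'=1/\psi'(f)$, and for $|x|>a$ by \eqref{eq:tail}. On $[-\frac a2,\frac a2]$ the functions $Q$ are uniformly bounded. On $[\frac a2,L]$ we have $-w_t'\ge c$. Using $f'\le f^{1-n}$ and substituting $\xi=f(w_t(x))$, we obtain
\[
\int_{a/2}^Lf'(w_t)^q\diff x\le C\int_0^C\xi^{-(n-1)(q-1)}\diff\xi\le C .
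\]
So $Q$ is bounded in $L^q(-L,L)$, and \eqref{eq:Q} follows.

3. The functions $\varphi$ are bounded in $L^p$, and $W$ is locally in $L^{p'}$. Hence the functions $W_\ell*\varphi$ are bounded and equicontinuous on $[-L,L]$. By \eqref{eq:lin} and $|z|\le1$, a subsequence of $z$ converges uniformly on $[-L,L]$ to some $z_*$. Then $\varphi\to\varphi_*:=Q_*z_*$ in $L^p$, and $\varphi_*$ satisfies the hypotheses of Proposition \ref{prop:nondeg}. Therefore $\norm\varphi_{L^p}\to0$ and $z(0)\to0$.

It follows that $W_\ell*\varphi\to0$ uniformly on $[-2L,2L]$. For $2L\le|x|\le\frac1{2\ell}$ and $|y|\le L$ we have $|W_\ell(x-y)-W_\ell(x)|\le C$. For such $x$, \eqref{eq:Wsize} and \eqref{eq:lin} give
\[
|W_\ell*\varphi(x)|\le C\norm\varphi_{L^1}+C\ell^{2m+2}|\log\ell|\to0 .
\]
Thus $z-\mu\to0$ uniformly on $\Omega_\ell$. Since $z(0)\to0$, this contradicts $\norm z_\infty=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique} for $m>0$]
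1. Let $u_0,u_1$ be centered minimizers and let $\ell$ be small. They belong to $\fP^*$, are bounded by $C$, and are supported in $[-L,L]$. Their midpoint $\bar u$ is supported there too. The term $\int\phi_m(\bar u)=\int\frac{g^{-m}}{m(m+1)}\diff s$ is exactly the average of the corresponding terms for $u_0$ and $u_1$.

Write $M=\fM(d_0,d_1)$ and $\bar d=\frac12(d_0+d_1)$. Since $1-\fM(1-t,1+t)\le Ct^2$ for $|t|<1$, we have $\bar d(\bar d-M)\le C(d_1-d_0)^2$. Using $|R'(z)|\le C|z|$ and $|R''|\le C$ near zero, we get
\[
W_\ell(M)-\frac{W_\ell(d_0)+W_\ell(d_1)}2=\ell^m\Big[\frac{R(\ell d_0)+R(\ell d_1)}2-R(\ell M)\Big]\le C\ell^{m+2}(d_1-d_0)^2 .
\]
Also $W_\ell(d)\le W_\ell(M)-c(M-d)$, because $d\le M$ and $W_\ell'\ge c$ on $(0,2L]$. Since $F_\ell[\bar u]\ge\frac12(F_\ell[u_0]+F_\ell[u_1])$, we conclude that
\begin{equation}\label{eq:deficit}
\mathcal D:=\iint_{r<s}(M-d)\diff r\diff s+\int\Big(\frac{g_0^{-n}+g_1^{-n}}2-g^{-n}\Big)\diff s\le C\ell^{m+2}\int(Y_1-Y_0)^2\diff s .
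\end{equation}
Both integrands in $\mathcal D$ are non-negative by \eqref{eq:mid}.

2. We show that $\int(Y_1-Y_0)^2\le C\mathcal D$. The functions $Y_i$ are odd, so it is enough to consider $s>0$. On $(0,\frac12)$, each $g_i$ is non-decreasing and at least $c$, with integral at most $L$. Hence $c\le g_i\le4L$ on $[0,\frac14]$ and $c\le Y_i\le L$ on $[\frac18,\frac12)$. The map $p\mapsto p^{n/m}$ is uniformly convex on compact subsets of $(0,\infty)$. So the second integrand in $\mathcal D$ is at least $c(g_1-g_0)^2$ on $[0,\frac14]$, and
\begin{equation}\label{eq:core}
\sup_{[0,1/4]}(Y_1-Y_0)^2\le C\mathcal D .
\end{equation}

Let $\tau=Y_1/Y_0$. Take $t\in(\frac18,\frac14)$, $s\in(\frac14,\frac12)$, and $r=-t$, so that $d_0=Y_0(s)+Y_0(t)$. Applying \eqref{eq:mid} separately on $(r,0)$ and $(0,s)$ gives
\[
d\le Y_0(s)\fM(1,\tau(s))+Y_0(t)\fM(1,\tau(t)),
\]
whereas
\[
M=d_0\,\fM\Big(1,\frac{Y_0(s)\tau(s)+Y_0(t)\tau(t)}{d_0}\Big).
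\]
As $\fM(1,\cdot)$ is uniformly concave on compact subsets of $(0,\infty)$, we obtain $M-d\ge c(\tau(s)-\tau(t))^2$. By \eqref{eq:core}, $(\tau(t)-1)^2\le C\mathcal D$. Integrating in $t$ and $s$ gives $\int_{1/4}^{1/2}(\tau-1)^2\le C\mathcal D$. Since $|Y_1-Y_0|\le L|\tau-1|$, the claim follows.

Combining it with \eqref{eq:deficit}, we find $Y_0=Y_1$ when $\ell$ is small.
\end{proof}

\section{Onset of step bunching}

We now use $\varrho=\rho/A$ on $\Omega$. Define $\Psi$ by $\Psi(1)=\Psi'(1)=0$ and $\Psi''(\xi)=\xi^{m-1}+\kappa\xi^{n-1}$. By \eqref{eq:fourier},
\begin{equation}\label{eq:relative}
\frac{E[h]-E[Ax]}{A^2}=\beta\int_\Omega\Psi(\varrho)-J[\varrho],\qquad J[\varrho]:=b_m\sum_{k\ge1}k^{m-1}|\hat\varrho(k)|^2\le\frac{b_m}2\int_\Omega(\varrho-1)^2 .
\end{equation}
The value $\eps_\sharp$ corresponds to $\beta_\sharp=b_m/(1+\kappa)$. The next proof uses a resonance between the first two Fourier modes, a mechanism familiar from \cite{CGPS,CG}.

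\begin{proof}[Proof of Theorem \ref{thm:coexist}]
1. Let $\beta_c$ be the supremum of $J[\varrho]/\int\Psi(\varrho)$ over all probability densities $\varrho\not\equiv1$ in $L^{n+1}$. It is finite because $\inf\Psi''>0$. Small perturbations of $1$ in the first mode show that $\beta_c\ge\beta_\sharp$. The first assertion holds with $\eps_c=A\beta_c^{1/(1-m)}$, and the flat surface is a minimizer at $\eps_c$.

2. Let $\beta_j\uparrow\beta_c$ and let $\varrho_j$ be centered minimizers. They are not flat. By \eqref{eq:holder} and \eqref{eq:EL},
\[
\kappa\beta_j|\varrho_j(x)^n-\varrho_j(y)^n|\le n|K_m*\varrho_j(x)-K_m*\varrho_j(y)|\le n\varrho_j(0)\norm{K_m(x-\cdot)-K_m(y-\cdot)}_{L^1}.
\]
Taking $x=0$ and $y=\frac12$, where $\varrho_j\le1$, shows that the $\varrho_j$ are uniformly bounded. The same inequality then gives equicontinuity. So a subsequence converges uniformly, and its limit is a minimizer at $\beta_c$. If this limit is flat, then
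\[
\frac{b_m}2\int(\varrho_j-1)^2\ge J[\varrho_j]\ge\beta_j\int\Psi(\varrho_j)=\frac{\beta_c(1+\kappa)+o(1)}2\int(\varrho_j-1)^2 ,
\]
and $\beta_c=\beta_\sharp$. Hence $\beta_c>\beta_\sharp$ implies coexistence.

3. Put $p_j=\Psi^{(j)}(1)/\Psi''(1)$ and take $\varrho=1+2t\cos2\pi x+2st^2\cos4\pi x$. Taylor expansion gives
\[
\beta_\sharp\int\Psi(\varrho)-J[\varrho]=b_mt^4\Big[(1-2^{m-1})s^2+p_3s+\frac{p_4}4\Big]+O(t^5).
\]
The bracket is negative for some $s$ exactly when $(1-2^{m-1})p_4<p_3^2$, which is \eqref{eq:landau}. In that case $\beta_c>\beta_\sharp$. The condition holds for large $\kappa$ because $(1-2^{m-1})(n-2)<n-1$.
\end{proof}

For $m=0$, the fact that the Hilbert transform is an isometry turns \eqref{eq:steady} into a constraint on the range of $\varrho$. For $0<r<s$ define the semicircle average
\[
\langle\chi\rangle_{s,r}=\frac2{\pi r^2}\int_{s-r}^{s+r}\chi(\xi)\sqrt{r^2-(\xi-s)^2}\diff\xi .
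\]

\begin{prop}[range of a steady state]\label{prop:range}
Let $m=0$, and let $\rho=A\varrho$ be a smooth, positive, non-constant, $1$-periodic solution of \eqref{eq:steady} with mean $A$. If $[s-r,s+r]$ is the range of $\varrho$, then
\[
2\beta\langle\Psi''\rangle_{s,r}+\frac{(s-1)^2}{r^2}\le1 .
\]
\end{prop}

\begin{proof}
The equation reads $\beta\Psi''(\varrho)\varrho_x=(K_0*\varrho)_x$. By \eqref{eq:fourier} and Parseval's identity,
\[
\int_\Omega\Big(\frac\beta\pi\Psi''(\varrho)\varrho_x\Big)^2=\int_\Omega(\varrho-1)^2 .
\]
Let $P(\xi)=r^2-(\xi-s)^2$. Then $P(\varrho)\ge0$ and $\int P(\varrho)=r^2-(s-1)^2-\int(\varrho-1)^2$. Add the two identities. Since $\varrho$ crosses its range at least twice in a period,
\begin{align*}
r^2-(s-1)^2&=\int_\Omega\Big[\Big(\frac\beta\pi\Psi''(\varrho)\varrho_x\Big)^2+P(\varrho)\Big]\ge\frac{2\beta}\pi\int_\Omega\Psi''(\varrho)\sqrt{P(\varrho)}\,|\varrho_x|\\
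&\ge\frac{4\beta}\pi\int_{s-r}^{s+r}\Psi''\sqrt P\diff\xi=2\beta r^2\langle\Psi''\rangle_{s,r}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
For $m=0$, the right side of \eqref{eq:landau} minus the left side equals $\frac12n\kappa\big((n-1)\kappa-(n+1)\big)$. So $\eps_c>\eps_\sharp$ if $\kappa>\frac{n+1}{n-1}$.

Now let $\kappa\le\frac{n+1}{n-1}$ and $\eps\ge\eps_\sharp$, that is, $2\beta\ge1/(1+\kappa)$. By Proposition \ref{prop:semicircle} in the appendix, the inequality of Proposition \ref{prop:range} fails for all $0<r<s$. Hence \eqref{eq:steady} has no non-constant solution of the stated kind. By Proposition \ref{prop:EL}, all minimizers are smooth positive solutions, so they are flat. This gives $\eps_c=\eps_\sharp$ and uniqueness at $\eps_c$. The convergence as $\eps\uparrow\eps_c$ follows from the compactness in step 2 of the proof of Theorem \ref{thm:coexist}.
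\end{proof}

The last proof adapts Lavrentiev's dilation argument from the theory of free boundary problems.

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Theorem \ref{thm:threshold} we may assume $\eps<\eps_c$, so no minimizer is flat. Here $\Psi'''(\xi)=\xi^{-2}(\xi^n-1)$, and therefore
\begin{equation}\label{eq:dilation}
\Psi''(1+\Lambda t)\ge\Psi''(1+t)\qquad(\Lambda\ge1,\ \Lambda t>-1),
\end{equation}
with strict inequality if $\Lambda>1$ and $t\neq0$.

Let $\varrho$ be a centered minimizer and put $\theta=2\pi x$. By \eqref{eq:layer}, $\varrho_\theta<0$ on $(0,\pi)$. The function $G(z)=2\sum_{k\ge1}\hat\varrho(k)z^k$ is holomorphic in the unit disc and smooth on its closure. At $z=e^{i\theta}$, by \eqref{eq:steady},
\begin{equation}\label{eq:hodograph}
\operatorname{Re}G=\varrho-1,\qquad\operatorname{Im}G=-2\beta\Psi''(\varrho)\varrho_\theta .
\end{equation}
So $G$ is injective on the circle and maps the disc conformally onto a Jordan domain containing $0$. We have $G'\ne0$ on the circle, by \eqref{eq:hodograph} for $z\ne\pm1$ and by Hopf's lemma for $z=\pm1$. By \eqref{eq:hodograph}, $2\beta\Psi''(\varrho)|G'|$ has a geometric meaning. At a non-real boundary point it is the length of the normal segment from that point to the real axis. At the two real boundary points it is the radius of curvature.

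Take two centered minimizers, with maps $G_1,G_2$ and domains $D_1,D_2$, labeled so that $|D_2|\ge|D_1|$. The least $\Lambda$ with $\overline{D_2}\subset\Lambda\overline{D_1}$ satisfies $\Lambda\ge1$, and the boundaries touch at some point $G_2(z_2)=\Lambda G_1(z_1)$. Put $t=\operatorname{Re}G_1(z_1)$. Comparing normals, or curvatures if the point is real, gives
\[
\Psi''(1+\Lambda t)\,|G_2'(z_2)|\le\Lambda\Psi''(1+t)\,|G_1'(z_1)| .
\]
The map $\omega=G_1^{-1}(G_2/\Lambda)$ sends the disc into itself, fixes $0$, and satisfies $|\omega(z_2)|=1$. By \eqref{eq:dilation}, $|\omega'(z_2)|\le1$. The boundary Schwarz lemma forces $\omega$ to be a rotation. Both densities have their maximum only at $\theta=0$, so $\omega$ is the identity and $G_2=\Lambda G_1$. Now \eqref{eq:hodograph} gives $\Psi''(\varrho_2)=\Psi''(\varrho_1)$, and the strict form of \eqref{eq:dilation} gives $\Lambda=1$.
\end{proof}

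\appendix
\section{An inequality for semicircle averages}

\begin{prop}[semicircle averages]\label{prop:semicircle}
If $n>1$, $0<\kappa\le\frac{n+1}{n-1}$, and $0<r<s$, then
\begin{equation}\label{eq:semi}
\frac{\langle\xi^{-1}\rangle_{s,r}+\kappa\langle\xi^{n-1}\rangle_{s,r}}{1+\kappa}+\frac{(s-1)^2}{r^2}-1>0 .
\end{equation}
\end{prop}

\begin{proof}
1. Put $\nu=n-1$, and write $s=(1+z)/y$ and $r=2\sqrt z/y$ with $y>0$ and $0<z<1$. Substitute $\xi=|1+\sqrt z\,e^{i\alpha}|^2/y$, for which the semicircle measure is $\frac2\pi\sin^2\alpha\diff\alpha$ on $(0,\pi)$. The binomial series gives
\[
\langle\xi^{-1}\rangle_{s,r}=y,\qquad\langle\xi^\nu\rangle_{s,r}=y^{-\nu}N(z),\qquad N(z)=\sum_{j\ge0}\binom\nu j\binom nj\frac{z^j}{j+1}={}_2F_1(-\nu,-n;2;z).
\]
Also $(s-1)^2/r^2=(y-1-z)^2/(4z)$. The left side of \eqref{eq:semi} is affine in $\kappa/(1+\kappa)$, and at $\kappa=0$ it equals $(y-1+z)^2/(4z)\ge0$. So it suffices to treat $\kappa=\frac{n+1}{n-1}$, that is, to show
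\[
\mathcal F(y,z):=\frac{\nu y+(n+1)y^{-\nu}N(z)}{2n}+\frac{(y-1-z)^2}{4z}-1>0 .
\]

2. The function $N$ is positive on $[0,1)$ and solves the hypergeometric equation
\[
z(1-z)N''+2(1+\nu z)N'=n\nu N .
\]
We have $N'(0)=n\nu/2>0$. At a first zero of $N'$ the equation would give $N''>0$, which is impossible. So $\mu:=N'/N>0$. We claim that
\begin{equation}\label{eq:riccati}
D(z):=z\mu^2+2(1+\nu z)\mu-n\nu\ge0 .
\end{equation}
By the equation, $D=z^2\mu^2-z(1-z)\mu'$. Wherever $D<0$ we thus have $\mu'>0$, and then $D'>0$ by the definition of $D$. Since $D(0)=0$, the claim follows.

3. The function $\mathcal F(\cdot,z)$ has positive second derivative and tends to $+\infty$ at $0$ and $\infty$. Let $y=y(z)$ be its minimum point and $H(z)=\mathcal F(y(z),z)$. As $z\to0$, the bound $H(z)\le\mathcal F(1,z)=O(z)$ forces $y(z)\to1$, and so $H(0+)=0$. Suppose that $H(z_0)\le0$ for some $z_0$. Minimizing $H$ over $(0,z_0]$, we find a point $z$ with $H(z)\le0$ and $H'(z)\le0$. At this point put
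\[
\theta=y^{-n}N,\qquad k=\frac{y-1}z,\qquad q=\frac{2y\mu}{n\nu}.
\]
The conditions $\partial_y\mathcal F=0$, $\partial_z\mathcal F\le0$, and $\mathcal F\le0$ become
\begin{gather}
nk=1+(n^2-1)\theta,\label{eq:a1}\\
(n^2-1)\theta q\le k^2-1,\label{eq:a2}\\
(1+kz)\frac{\nu+(n+1)\theta}{2n}+\frac z4(k-1)^2\le1 .\label{eq:a3}
\end{gather}
By \eqref{eq:a1} and \eqref{eq:a2}, $k>1$. Hence $y>1$ and $(n+1)\theta>1$, so the first fraction in \eqref{eq:a3} exceeds $\frac12$. It follows that
\begin{equation}\label{eq:a4}
\frac{n+1}{2n}(1-\theta)\ge\frac{kz}2+\frac z4(k-1)^2=\frac z4(k^2+1).
\end{equation}
The Cauchy--Schwarz inequality in \eqref{eq:a1} gives $k^2\le1+(n^2-1)\theta^2$. So \eqref{eq:a2} yields $q\le\theta$, and then $(n^2-1)q^2\le k^2-1$. With \eqref{eq:a4} this gives $\frac14n\nu zq^2<1-\theta$. Finally, $k\ge\nu\theta$ by \eqref{eq:a1}. Therefore
\[
\frac y{n\nu}\big(z\mu^2+2(1+\nu z)\mu\big)=\frac{n\nu zq^2}{4y}+(1+\nu z)q<1-\theta+(1+\nu z)\theta\le1+kz=y .
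\]
This contradicts \eqref{eq:riccati}.
\end{proof}

\end{document}
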